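\documentclass[a4paper,leqno]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Atoms}{\mathcal{A}}
\newcommand{\Simples}{\mathcal{D}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\s}{\sigma}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Exp}{\mathbf{E}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title{Shortest words for random braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that, for any fixed number of strands, a braid diagram with the least possible number of crossings can be found in polynomial time on average. The algorithm is deterministic and is correct on every input. It is fast on uniformly random words, on random perturbations of arbitrary words, and on uniformly random normal forms.

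The proof uses sequences of simple factors, called \emph{barriers}, that stop a change from penetrating the Garside normal form. Stretches without a barrier are exponentially rare, and every braid has a shortest word whose distance from the normal form is at most linear in the length of the longest such stretch.

The same results hold in all irreducible Artin--Tits groups of spherical type. We do not determine the complexity in the worst case.
\end{abstract}

\section{Introduction}\label{S:Intro}

The most obvious measure of the complexity of a braid is the number of crossings needed to draw it. This number is hard to compute. The normal forms that solve the word problem efficiently do not minimise crossings, while an exhaustive search takes exponential time.

Throughout, $n\ge3$ is fixed and
\[
 B_n=\left\langle \s_1,\ldots,\s_{n-1}\;\middle|\;
 \begin{array}{ll}
  \s_i\s_j=\s_j\s_i & (|i-j|>1)\\
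  \s_i\s_j\s_i=\s_j\s_i\s_j & (|i-j|=1)
 \end{array}\right\rangle .
\]
A \emph{letter} is one of the elements $\s_i^{\pm1}$, and $|x|$ denotes the least number of letters in a word representing $x\in B_n$. The \emph{shortest word problem} asks for a word of length $|x|$ representing $x$, given any word representing $x$.

Paterson and Razborov~\cite{PR} proved that recognising shortest words is co-NP-complete if the number of strands is part of the input, leaving open the case of a fixed number of strands. For $n=3$ there is an efficient algorithm due to Berger~\cite{Berger}; see also~\cite{Sabalka,MM}. For $n\ge4$ we know of no published algorithm that has been shown to run in polynomial time, even on most inputs.
\medskip

In this paper we settle the average-case version of the problem, for every $n$. We consider two ways of producing a random input of size $\ell$:
\begin{itemize}
\item[(A)] Fix $\delta>0$. Choose the $\ell$ letters of a word independently, in such a way that each letter has probability at least $\delta$ in each position. The distribution may depend on the position.
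\item[(B)] Choose a normal form $x_1\cdots x_\ell$ uniformly among those with $\ell$ proper simple factors, and multiply it by any power $\Delta^p$ with $|p|\le\ell$. The input is any word of length at most $n(n-1)\ell$ for the resulting braid.
\end{itemize}
Model (A) includes uniformly random words. It also includes the situation, familiar from smoothed analysis~\cite{ST}, in which an adversary picks the word and each letter is then replaced by a random one with a small fixed probability.

\begin{theorem}\label{T:Main}
There is a deterministic algorithm that solves the shortest word problem in $B_n$ on all inputs, and whose running time $T$ has the following properties in each of the models {\upshape(A)} and {\upshape(B)}.
\begin{itemize}
\item[\upshape(i)] For every $A>0$ there is $C$ such that $\Prob[T>\ell^C]\le\ell^{-A}$ for all $\ell\ge2$.
\item[\upshape(ii)] There is $\varepsilon>0$ such that $\Exp[T^\varepsilon]=O(\ell)$. That is, the running time is polynomial on average in the sense of Levin~\cite{Levin}.
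\end{itemize}
\end{theorem}

This falls short of deciding whether the problem is polynomial in the worst case, and we do not claim that $\Exp[T]$ itself is polynomial. The exponents depend on $n$ and $\delta$, and those given by our proof are very large.

The idea comes from work of Gebhardt and Tawn~\cite{GT14,GT16}. They measure how far a multiplication \emph{penetrates} the Garside normal form. They bound the expected penetration distance by showing that the normal forms which a change can traverse have a smaller growth rate than all normal forms, and they relate such bounds to the cost of computing normal forms. We use the rarity of deep penetration to confine the search for a shortest word.

Several of our tools are adapted from earlier work. Barriers are a variant of the blocking braids of Caruso and Wiest~\cite{CW} and of the elements constructed by Calvez and Wiest~\cite{CaW}, who proved a contraction property close to Proposition~\ref{P:Dichotomy}. The decomposition of a random word in Section~\ref{SS:Gaps} follows the use of Schottky sets by Gou\"ezel~\cite{Gouezel}. Tracking estimates for random walks, which apply to $B_n$ modulo its centre, are due to Sisto~\cite{Sisto} and to Mathieu and Sisto~\cite{MS}. They do not control shortest words in $B_n$ itself, as these can use central twisting to make long detours at no cost (Example~\ref{E:Detour}). The main new step is Theorem~\ref{T:Close}, which shows that \emph{some} shortest word avoids such detours.

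Section~\ref{S:Background} collects facts about normal forms. In Section~\ref{S:Barriers} we construct barriers, show that they stop penetration, and prove that random braids contain them at logarithmic intervals. Section~\ref{S:Shortest} locates a shortest word near the normal form and proves Theorem~\ref{T:Main}. Section~\ref{S:Artin} treats other Artin--Tits groups.

\section{Background}\label{S:Background}

The facts recalled here are standard; see~\cite[Ch.~9]{Epstein} and~\cite{EM,Charney92,Charney95}.

Let $\Atoms=\{\s_1,\ldots,\s_{n-1}\}$ be the set of \emph{atoms}. A braid is \emph{positive} if it is a product of atoms. The relations preserve the exponent sum, so every positive word, and the inverse of every positive word, is a shortest word.

We write $x\pre y$ if $x^{-1}y$ is positive. This is a lattice order on $B_n$, with meet $\wedge$. The least common multiple of the atoms is the half twist $\Delta$, of length $N=\frac12n(n-1)\ge3$. Conjugation by $\Delta$ permutes the atoms. The order is invariant under left multiplication by any braid and under right multiplication by~$\Delta$.

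The $n!$ elements of $\Simples=\{s:\id\pre s\pre\Delta\}$ are called \emph{simple}, and those other than $\id$ and $\Delta$ are called \emph{proper}. For $s\in\Simples$ put $\partial s=s^{-1}\Delta$. We call $s$ a \emph{coatom} if $\partial s$ is an atom. For positive $x$, let $S(x)$ and $F(x)$ be the sets of atoms with which a positive word for $x$ can start, respectively finish. For $s\in\Simples$ one has
\begin{equation}\label{E:Complement}
 S(\partial s)=\Atoms\setminus F(s).
\end{equation}
If $s$ is proper, then $S(s)$ and $F(s)$ are non-empty proper subsets of $\Atoms$.

A sequence $x_1,\ldots,x_L$ of proper simple elements is \emph{normal} if $S(x_{k+1})\subseteq F(x_k)$, or equivalently $\partial x_k\wedge x_{k+1}=\id$, for $1\le k<L$. Every braid has a unique \emph{normal form} $x=x_1\cdots x_L\Delta^p$ with $x_1,\ldots,x_L$ normal. Note that we put the power of $\Delta$ on the right. We write $\cl(x)=L$ and $\inf(x)=p$. The integer $p$ is maximal subject to $\Delta^p\pre x$, and $x_1\cdots x_k=\Delta^k\wedge x\Delta^{-p}$. A word of length $\ell$ has $\cl\le\ell$, and its normal form can be computed in time $O(\ell^2)$.

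If neither $x$ nor $x^{-1}$ is positive, then $-L<p<0$. Each $\Delta^{-1}$ can then be combined with a different factor to give the inverse of a simple element. Hence
\begin{equation}\label{E:Mixed}
 |x|\le N\cl(x)\qquad\text{if neither $x$ nor $x^{-1}$ is positive.}
\end{equation}

\subsubsection*{Paths}

A \emph{vertex} is a coset $g\langle\Delta\rangle$; we often denote it by $g$. The formula $d(g,h)=\cl(g^{-1}h)$ defines a left-invariant metric on the set of vertices. One has $d(g,h)\le K$ if and only if $g\pre h\Delta^a\pre g\Delta^K$ for some $a\in\ZZ$. Multiplying on the right by a letter moves a vertex by distance~$1$.

If $g^{-1}h$ has normal form $x_1\cdots x_L\Delta^p$, the \emph{path} $[g,h]$ is the sequence of vertices $gx_1\cdots x_k$ for $0\le k\le L$. The $x_k$ are its \emph{labels}. Changing the representatives $g$ and $h$ does not change the vertices, and conjugates all labels by the same power of~$\Delta$. The vertices of $[g,h]$ are the cosets of $g\Delta^a\wedge h$ for $a\in\ZZ$. We need three properties.
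\begin{itemize}
\item[(P1)] The path $[g,h]$ is a geodesic for $d$, its reverse is $[h,g]$, and each of its segments is the path between the ends of that segment.
\item[(P2)] If a final segment of $[g,h]$ containing at least one edge is an initial segment of $[g',h']$, then the two paths together form $[g,h']$.
\item[(P3)] If $d(g,g')\le K$ and $d(h,h')\le K$, then each vertex of $[g,h]$ is within distance $K$ of $[g',h']$.
\end{itemize}
The reversal in (P1) holds because $g\Delta^a\wedge h=(g\wedge h\Delta^{-a})\Delta^a$. The rest of (P1), and (P2), hold because normality is a condition on consecutive labels. For (P3), choose representatives with $g'\pre g\pre g'\Delta^K$ and $h'\pre h\pre h'\Delta^K$. Then $g'\Delta^a\wedge h'\pre g\Delta^a\wedge h\pre(g'\Delta^a\wedge h')\Delta^K$ for all $a$.

\section{Barriers}\label{S:Barriers}

\begin{definition}
A normal sequence $x_1,\ldots,x_L$ is \emph{tight} if $S(x_{k+1})=F(x_k)$ for $1\le k<L$. A \emph{barrier} is a tight sequence that starts with a coatom and ends with an atom.

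For $x\in B_n$, let $\gap(x)$ be the least $r\ge1$ such that any $r$ consecutive labels of $[\id,x]$ contain a barrier as a block of consecutive terms.
\end{definition}

The condition is vacuous for $r>\cl(x)$, so $\gap(x)\le\cl(x)+1$. Conjugation by $\Delta$ takes barriers to barriers, so it makes sense to speak of a barrier in a path.

\subsection{Construction}

Reading positive words backwards defines an anti-automorphism $s\mapsto\bar s$ that exchanges $S$ and $F$. Thus, if $X=(x_1,\ldots,x_L)$ is tight, so is $\bar X=(\bar x_L,\ldots,\bar x_1)$. We regard $\Atoms$ as a graph in which two atoms are \emph{neighbours} if they do not commute. This graph is a tree.

\begin{lemma}\label{L:Slide}
Let $a$ be an atom and let $I\ne\{a\}$ be a non-empty proper subset of $\Atoms$. There is a tight sequence $b_1,\ldots,b_m$, containing no atom, with $S(b_1)=I$ and $F(b_m)=\{a\}$.
\end{lemma}

\begin{proof}
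Let $J$ be a non-empty proper subset of $\Atoms$, with least common multiple $\Delta_J$, and let $s\notin J$ have a neighbour in $J$. As $s\notin F(\Delta_J)=J$, the element $b=\Delta_Js$ is simple. We claim that
\begin{equation}\label{E:Move}
 S(b)=J,\qquad F(b)=\{s\}\cup\{t\in J: t\text{ is not a neighbour of }s\}.
\end{equation}
Both sets lie in $J\cup\{s\}$, and the inclusions $\supseteq$ are clear. For the reverse inclusions, let $w_J$ be the image of $\Delta_J$ in the Coxeter group, and let $\alpha_t$ denote the simple roots. The root $w_J(\alpha_s)$ is positive and differs from $\alpha_s$, since $s$ has a neighbour in $J$. So $sw_J(\alpha_s)$ is positive, that is, $s\notin S(b)$. If $t\in J$ is a neighbour of $s$, then $w_Js(\alpha_t)$ has a positive coefficient of $\alpha_s$, so $t\notin F(b)$. This proves~\eqref{E:Move}. In particular, $b$ is proper and is not an atom.

Call the passage from $J$ to $F(b)$ the \emph{move at $s$}. It suffices to transform $I$ into $\{a\}$ by moves. A move reduces $|J|$ if $s$ has at least two neighbours in $J$. Otherwise it replaces the only neighbour of $s$ in $J$ by $s$. As any singleton can be moved to $\{a\}$, it remains to reduce $|J|$ when $|J|\ge2$.

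If $J$ is connected, move at any neighbour $s\notin J$ of some $t\in J$. This replaces $t$ by $s$. Now $t$ has two neighbours in the set, so the move at $t$ reduces its size.

If $J$ is not connected, take a shortest path joining two of its components, and move at the first interior vertex of this path. Either the size drops, or the new set is disconnected and has two components that are closer together. The latter can happen only finitely often in succession.
\end{proof}

Fix an atom $a$ and a coatom $c$. Lemma~\ref{L:Slide}, applied to $I=F(c)$, gives a barrier
\[
 B=(c,b_1,\ldots,b_m,a),
\]
where $m=0$ if $F(c)=\{a\}$. Its last term is its only atom. Both $B\bar B$ and $\bar BB$ are tight.

\begin{corollary}\label{C:Fill}
There is an integer $m_0$ with the following property. For any proper simple elements $s$ and $t$ there is a sequence $X$ of $m_0$ terms, containing $B$, such that $(s,X,t)$ is normal.
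\end{corollary}

\begin{proof}
Let $Y$ and $Y'$ be the sequences given by Lemma~\ref{L:Slide} for $F(s)$ and for $S(t)$. Take the empty sequence if the set in question is $\{a\}$. Then $(s,Y,a,\ldots,a,\bar B,B,\bar Y',t)$ is tight, and the number of terms $a$ can be chosen to make its length independent of $s$ and~$t$.
\end{proof}

\subsection{Penetration}

Let $P=(p_0,\ldots,p_L)$ be a path with labels $x_1,\ldots,x_L$, and suppose that $x_f,\ldots,x_e$ is a barrier. We say that a vertex $y$ is
\begin{itemize}
\item \emph{ahead of} this barrier if $[p_0,y]$ starts with $p_0,p_1,\ldots,p_f$;
\item \emph{behind} this barrier if $[p_L,y]$ starts with $p_L,p_{L-1},\ldots,p_{e-1}$.
\end{itemize}
Thus, if the end of $P$ is moved to $y$, the change penetrates to the first term of the barrier unless $y$ is ahead of it.

\begin{proposition}\label{P:Dichotomy}
Every vertex is ahead of the barrier or behind it.
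\end{proposition}

\begin{proof}
Choose representatives with $p_k=p_{k-1}x_k$, and let $y\in B_n$. Put $i_k=\inf(p_k^{-1}y)$ and $u_k=p_k^{-1}y\Delta^{-i_k}$. Then $u_k$ is positive, $\Delta\not\pre u_k$, and
\[
 x_ku_k=u_{k-1}\Delta^{i_{k-1}-i_k}.
\]
As $x_k$ is simple, $i_{k-1}-i_k$ is $0$ or $1$. We call $k$ a \emph{drop} if it is $1$. The displayed equation shows that
\begin{equation}\label{E:Drop}
 k\text{ is a drop}\iff\partial x_k\pre u_k\iff x_k\not\pre u_{k-1}.
\end{equation}

Suppose that $f$ is not a drop. The atom $\partial x_f$ is then not in $S(u_f)$, so $S(u_f)\subseteq F(x_f)$ by~\eqref{E:Complement}. Hence $x_1,\ldots,x_f$, followed by the factors of $u_f$, is a normal sequence. So $y$ is ahead of the barrier.

Now suppose that $f$ is a drop. If $f\le k<e$, and $k$ is a drop while $k+1$ is not, then both $\partial x_k$ and $x_{k+1}$ divide $u_k$ by~\eqref{E:Drop}. By tightness and~\eqref{E:Complement}, every atom then divides $u_k$, contradicting $\Delta\not\pre u_k$. Hence $e$ is a drop. So the coatom $\partial x_e$ divides $u_e$, and therefore $\Delta\wedge u_e=\partial x_e$.

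We show by induction that $\Delta\wedge u_k=\partial x_k$ for $e\le k\le L$. If this holds for some $k<L$, then $x_{k+1}\wedge u_k=x_{k+1}\wedge\partial x_k=\id$. So $k+1$ is a drop, $u_{k+1}=x_{k+1}^{-1}u_k\Delta$, and
\[
 \Delta\wedge u_{k+1}=x_{k+1}^{-1}(x_{k+1}\wedge u_k)\Delta=\partial x_{k+1}.
\]
Thus, for $e\le k\le L$, the second vertex of $[p_k,y]$ is $p_k\partial x_k=p_{k-1}\Delta$. By (P1), $y$ is behind the barrier.
\end{proof}

The penetration distance $\pd(x,y)$ of~\cite{GT14} is the number of edges of $[\id,x]$ beyond its common initial segment with $[\id,xy]$. The vertex $xy$ cannot be behind a barrier of $[\id,x]$ that is followed by $\cl(y)$ or more labels. Proposition~\ref{P:Dichotomy} therefore gives
\[
 \pd(x,y)<\cl(y)+\gap(x)\qquad\text{for all }x,y\in B_n.
\]
We shall use the proposition together with the following observation.

\begin{lemma}\label{L:Glue}
Let $x_f,\ldots,x_e$ and $x_{f'},\ldots,x_{e'}$ be barriers in $P$ with $e<f'$. If $y$ is behind the first and $y'$ is ahead of the second, then $p_{e-1},\ldots,p_{f'}$ is a segment of $[y,y']$.
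\end{lemma}

\begin{proof}
By (P1), this segment is a final segment of $[y,p_{f'}]$ and an initial segment of $[p_{e-1},y']$. Now apply (P2).
\end{proof}

\subsection{Gaps of random braids}\label{SS:Gaps}

\begin{theorem}\label{T:Gap}
Let $x$ be the braid represented by the input in model {\upshape(A)} or {\upshape(B)}. There are constants $C_0$ and $\lambda>0$, independent of $\ell$, such that
\[
 \Prob[\gap(x)\ge r]\le C_0\,\ell\,e^{-\lambda r}\qquad\text{for all }r\ge1.
\]
\end{theorem}

In model (B), this expresses the fact that normal sequences without a barrier have a smaller growth rate than all normal sequences, as in~\cite{GT14}. In model (A), we must show that barriers occurring in the word survive in the normal form. This needs a lemma.

For $j=0,1,2$ let $\Gamma_j=(B,a,\ldots,a,\bar B)$, with $j$ terms $a$ in the middle. The atoms in $\Gamma_j$ form a single run of length $j+2$. So none of these three sequences is an initial or a final segment of another. The sequence
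\[
 Z_j=\Gamma_j\,\Gamma_0\,\Gamma_0\,\Gamma_0\,\Gamma_j
\]
is tight. Let $z_j$ be its product. In the path $Q_j=[\id,z_j]$, let $B'$, $B''$ and $B'''$ be the copies of $B$ with which the three middle sequences $\Gamma_0$ start.

\begin{lemma}\label{L:Three}
Let $g,h\in B_n$.
\begin{itemize}
\item[\upshape(i)] There is at most one $j$ for which $g^{-1}$ is not behind $B'$ in $Q_j$.
\item[\upshape(ii)] There is at most one $j$ for which $z_jh$ is not ahead of $B'''$ in $Q_j$.
\item[\upshape(iii)] If $j$ is neither of these exceptions, then $[\id,gz_jh]$ contains the translate by $g$ of the segment of $Q_j$ labelled by $B''$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $g^{-1}$ is not behind $B'$, it is ahead of $B'$ by Proposition~\ref{P:Dichotomy}. The normal form of $g^{-1}$ then starts with $\Gamma_j$, and this determines $j$.

(ii) If $z_jh$ is not ahead of $B'''$, it is behind $B'''$. Let $t_1,t_2,\ldots$ be the terms of $\Gamma_j$ read from the right. Translating by $z_j^{-1}$, we see that $[\id,h]$ starts with the vertices $\id,\ t_1^{-1},\ t_1^{-1}t_2^{-1},\ldots$. A proper simple element $t$ is determined by the coset $t^{-1}\langle\Delta\rangle=\partial t\,\langle\Delta\rangle$. So these vertices determine $t_1,t_2,\ldots$ in turn, and hence~$j$.

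(iii) Apply Lemma~\ref{L:Glue} to $g^{-1}$ and $z_jh$, and translate by $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Gap}]
\emph{Model} (B). Fix $m_0$ consecutive positions in the normal form and condition on the factors in all other positions. The conditional distribution is uniform on at most $(n!)^{m_0}$ sequences, and by Corollary~\ref{C:Fill} at least one of them contains a barrier. Hence $r$ given consecutive factors contain no barrier with probability at most $(1-(n!)^{-m_0})^{\lfloor r/m_0\rfloor}$. Summing over the at most $\ell$ choices of positions bounds $\Prob[\gap(x)>r]$ as required.

\emph{Model} (A). Let $v_j$ be a positive word spelling out the terms of $Z_j$ in order, followed by $(aa^{-1})^{2-j}$. The words $v_0,v_1,v_2$ are distinct and have the same length~$M$. Cut the input into \emph{blocks} of $M$ letters, leaving fewer than $M$ letters over at the end.

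A block equals any given $v_j$ with probability at least $\delta^M$. We may therefore generate the blocks independently as follows. With probability $\eta=3\delta^M$, a block is declared \emph{special} and is chosen uniformly from $v_0,v_1,v_2$. Otherwise it is drawn from a suitable complementary distribution. Condition on the set of special blocks and on all letters outside them.

Consider a special block $v_j$, and let $g$ and $h$ be the products of the letters before and after it. Call the block \emph{left-bad} if $j$ is the exception in Lemma~\ref{L:Three}(i), \emph{right-bad} if $j$ is the exception in Lemma~\ref{L:Three}(ii), and \emph{good} if it is neither.

Whether a block is left-bad depends only on that block and the earlier ones. Given the earlier ones, it happens with probability at most $\frac13$. So the number of left-bad blocks among $k$ given special blocks is stochastically dominated by a binomial variable with parameters $k$ and $\frac13$. By Hoeffding's inequality, it is at least $\frac k2$ with probability at most $e^{-k/18}$. Revealing the blocks from right to left gives the same bound for right-bad blocks. Hence, with probability at least $1-2e^{-k/18}$, one of the $k$ blocks is good.

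The number of special blocks among $t$ consecutive blocks is binomial with parameters $t$ and $\eta$. Removing the conditioning, these $t$ blocks contain no good block with probability at most $2\theta^t$, where
\[
 \theta=1-\eta\,(1-e^{-1/18})<1.
\]
So, with probability at least $1-2\ell\theta^t$, any $t$ consecutive blocks include a good one. It suffices to show that this event implies $\gap(x)\le(t+2)M$.

If there are fewer than $t$ blocks, then $\gap(x)\le\ell+1\le tM$. Otherwise write $[\id,x]=(p_0,\ldots,p_L)$. By Lemma~\ref{L:Three}(iii), each good block gives a barrier in $[\id,x]$ with at most $M$ terms. Its first vertex is represented by a prefix of the input that ends in that block. Let these first vertices be $p_{i_1},\ldots,p_{i_q}$, listed in the order of the blocks.

As $[\id,x]$ is a geodesic and each letter moves a vertex by distance $1$, consecutive terms of $0,i_1,\ldots,i_q,L$ differ by at most $H=(t+1)M$. Consider any $H+M$ consecutive labels $x_{i+1},\ldots,x_{i+H+M}$. The $H$ integers $i+1,\ldots,i+H$ lie strictly between $0$ and $L$, so one of them is among $i_1,\ldots,i_q$. The corresponding barrier lies within the chosen labels. Thus $\gap(x)\le H+M=(t+2)M$.
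\end{proof}

\section{Shortest words}\label{S:Shortest}

\subsection{Distance from the normal form}

Shortest words need not stay near the normal form, however small the gap is.

\begin{example}\label{E:Detour}\upshape
For $x=\Delta^k$ with $k>0$, the path $[\id,x]$ is a single vertex and $\gap(x)=1$. Every positive word for $x$ is a shortest word. As $\s_1^k\pre\Delta^k$, one of them starts with $\s_1^k$, and this prefix has distance $k$ from $[\id,x]$.
\end{example}

We show that such detours are never necessary.

\begin{theorem}\label{T:Close}
Every $x\in B_n$ has a shortest word all of whose prefixes are within distance $9N^2\gap(x)$ of the path $[\id,x]$.
\end{theorem}

For the proof, write $P=[\id,x]=(p_0,\ldots,p_L)$ and $r=\gap(x)$. Cut the labels of $P$ into $\lfloor L/r\rfloor$ consecutive groups of $r$ labels and a remainder, and choose one barrier in each group. For a vertex $y$, let $\pi(y)$ be the number of chosen barriers of which $y$ is ahead.

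A vertex that is ahead of one barrier is ahead of all earlier ones. So $y$ is ahead of the first $\pi(y)$ chosen barriers. By Proposition~\ref{P:Dichotomy}, it is behind all the others.

\begin{lemma}\label{L:Position}
Let $y$ and $y'$ be vertices.
\begin{itemize}
\item[\upshape(i)] If $|\pi(y)-\pi(y')|\ge2$, then $[y,y']$ contains an edge of $P$.
\item[\upshape(ii)] One has $d(y,y')\le d(y,P)+d(y',P)+r\,\big(|\pi(y)-\pi(y')|+4\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\pi(y')\ge\pi(y)+2$. Then $y$ is behind the chosen barrier with number $\pi(y)+1$, and $y'$ is ahead of the next one. Lemma~\ref{L:Glue} applies.

(ii) Let $p_i$ and $p_k$ be vertices of $P$ nearest to $y$ and $y'$ respectively. The geodesic $[y,p_i]$ contains no vertex of $P$ other than $p_i$, so $|\pi(y)-\pi(p_i)|\le1$ by~(i). Likewise $|\pi(y')-\pi(p_k)|\le1$.

We may assume $i\le k$. The labels between $p_i$ and $p_k$ include at least $(k-i)/r-2$ complete groups. The vertex $p_k$ is ahead of the barriers chosen in these groups, and $p_i$ is not. Hence
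\[
 d(p_i,p_k)=k-i\le r\,\big(\pi(p_k)-\pi(p_i)+2\big)\le r\,\big(|\pi(y)-\pi(y')|+4\big),
\]
and the triangle inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Close}]
Put $K=2Nr+1$. Take any shortest word for $x$, and let $y_0,y_1,\ldots,y_{|x|}$ be the braids represented by its prefixes. The distance $d(y_t,P)$ vanishes at both ends and changes by at most $1$ at each step. So every $y_t$ with $d(y_t,P)>K$ lies in a unique \emph{excursion}: a segment $y_s,\ldots,y_{s+\Lambda}$ whose ends have distance exactly $K$ from $P$ and whose other terms have distance greater than $K$. Different excursions use different letters of the word, so we can treat them one at a time. Let $u=y_s$ and $v=y_{s+\Lambda}$. As the word is shortest, $\Lambda=|u^{-1}v|$.

\emph{Case 1: $u^{-1}v$ or $v^{-1}u$ is positive.}
In the first case, replace the letters of the excursion by a positive word spelling out the normal form of $u^{-1}v$. In the second case, use the inverse of such a word for $v^{-1}u$. The new subword is shortest, so it has length $\Lambda$. Each of the new prefixes is within distance $1$ of $[u,v]$. By (P1) and (P3), the path $[u,v]$ is within distance $K$ of $P$. So the new prefixes are within distance $K+1\le9N^2r$ of $P$.

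\emph{Case 2: neither is positive.}
Cut the excursion into at most $\Lambda/(K-1)+1$ pieces of at most $K-1$ letters each. If $y$ and $y'$ are the ends of a piece, then $d(y,y')<K\le d(y,P)$, so $[y,y']$ does not meet $P$. By Lemma~\ref{L:Position}(i), we have $|\pi(y)-\pi(y')|\le1$. Summing over the pieces and using Lemma~\ref{L:Position}(ii), we obtain
\[
 d(u,v)\le2K+r\Big(\frac{\Lambda}{K-1}+5\Big)=2K+5r+\frac{\Lambda}{2N}.
\]
On the other hand, $\Lambda\le N\,d(u,v)$ by~\eqref{E:Mixed}. Together these inequalities give $\Lambda\le2N(2K+5r)$. Since $N\ge3$, we have $K\le3Nr$ and $5r\le2Nr$. So every term of the excursion has distance at most
\[
 K+\tfrac12\Lambda\le3Nr+8N^2r\le9N^2r
\]
from $P$, and we leave the excursion unchanged.
\end{proof}

\subsection{Running time}

\begin{algorithm}
\caption{Find a shortest word for a braid}\label{Alg:Shortest}
\begin{algorithmic}[1]
\REQUIRE A word of length $\ell$ representing $x\in B_n$
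\ENSURE A word of length $|x|$ representing $x$
\STATE Compute the normal form $x=x_1\cdots x_L\Delta^p$ and $\rho\leftarrow9N^2\gap(x)$.
\STATE Make a sorted list $V$ of the normal forms of all braids
\[ x_1\cdots x_k\,s_1\cdots s_\rho\,\Delta^q\qquad(0\le k\le L,\quad s_1,\ldots,s_\rho\in\Simples,\quad q\in\ZZ) \]
whose exponent sum lies between $-\ell$ and $\ell$.
\STATE Join $y\in V$ to $y\s\in V$ for every letter $\s$ for which $y\s$ is in the list.
\STATE Find a shortest route from $\id$ to $x$ in this graph by breadth-first search, and return its letters.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{P:Algorithm}
Algorithm~\ref{Alg:Shortest} is correct. There is a constant $C_1$, depending only on $n$, such that its running time is at most $(\ell+1)^{C_1}e^{C_1\gap(x)}$.
\end{proposition}

\begin{proof}
Every vertex within distance $\rho$ of $p_k$ is the coset of $x_1\cdots x_ks_1\cdots s_\rho$ for suitable simple elements $s_i$. The prefixes of a shortest word for $x$ have at most $\ell$ letters, so their exponent sums lie between $-\ell$ and $\ell$. Hence $V$ contains all prefixes of the word given by Theorem~\ref{T:Close}. The search therefore returns a word of length $|x|$.

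The gap can be read off from the normal form in polynomial time. For given $k$ and $s_1,\ldots,s_\rho$, there are at most $2\ell/N+1\le\ell+1$ admissible values of $q$. So at most $(\ell+1)^2(n!)^\rho$ products are formed. As $\rho\le9N^2(\ell+1)$, each of them is given by a word of length $O(\ell+1)$. Computing its normal form, multiplying it by a letter, and looking up the result all take time polynomial in $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
In both models the input has $O(\ell)$ letters. After enlarging $C_1$, Proposition~\ref{P:Algorithm} gives $T\le(\ell+1)^{C_1}e^{C_1\gap(x)}$.

(i) By Theorem~\ref{T:Gap}, with probability at least $1-\ell^{-A}$ we have
\[
 \gap(x)\le\lambda^{-1}\big((A+1)\log\ell+\log C_0\big),
\]
where we assume $C_0\ge1$. On this event $T$ is bounded by a fixed power of $\ell$.

(ii) Theorem~\ref{T:Gap} also gives
\[
 \Exp\big[e^{\lambda\gap(x)/2}\big]\le\sum_{r\ge1}C_0\,\ell\,e^{-\lambda r/2}=O(\ell).
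\]
Choose $\varepsilon>0$ with $\varepsilon C_1\le\min\{\frac12,\frac\lambda4\}$. By the Cauchy--Schwarz inequality,
\[
 \Exp[T^\varepsilon]\le(\ell+1)^{1/2}\,\Exp\big[e^{\lambda\gap(x)/4}\big]
 \le(\ell+1)^{1/2}\,\Exp\big[e^{\lambda\gap(x)/2}\big]^{1/2}=O(\ell).\qedhere
\]
\end{proof}

\section{Artin--Tits groups}\label{S:Artin}

Let $G$ be an irreducible Artin--Tits group of spherical type and of rank at least~$2$, with Coxeter group $W$. The letters are the standard generators and their inverses. Let $N$ be the length of the Garside element. In model (B), allow input words of length at most $2N\ell$.

\begin{theorem}
Theorems~\ref{T:Main}, \ref{T:Gap} and~\ref{T:Close} hold with $G$ in place of $B_n$.
\end{theorem}

\begin{proof}
All statements of Section~\ref{S:Background} hold in $G$, with $n!$ replaced by $|W|$; see~\cite{BS,Deligne,Charney92,Charney95}. Beyond these we used only three facts: $N\ge3$; reading words backwards preserves the defining relations; and the graph of non-commuting atoms is a tree. The first holds because the rank is at least $2$ and $G$ is irreducible. The second is clear from the presentation. The third holds because this graph is the Coxeter graph of an irreducible finite Coxeter group. The verification of~\eqref{E:Move} by means of roots is valid in every type. So the proofs apply unchanged.
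\end{proof}

\begin{thebibliography}{99}

\bibitem{Berger} M.~A.~Berger, Minimum crossing numbers for 3-braids, \emph{J. Phys. A} 27 (1994).

\bibitem{BS} E.~Brieskorn and K.~Saito, Artin-Gruppen und Coxeter-Gruppen, \emph{Invent. Math.} 17 (1972).

\bibitem{CaW} M.~Calvez and B.~Wiest, Acylindrical hyperbolicity and Artin--Tits groups of spherical type, \emph{Geom. Dedicata} 191 (2017).

\bibitem{CW} S.~Caruso and B.~Wiest, On the genericity of pseudo-Anosov braids II: conjugations to rigid braids, \emph{Groups Geom. Dyn.} 11 (2017).

\bibitem{Charney92} R.~Charney, Artin groups of finite type are biautomatic, \emph{Math. Ann.} 292 (1992).

\bibitem{Charney95} R.~Charney, Geodesic automation and growth functions for Artin groups of finite type, \emph{Math. Ann.} 301 (1995).

\bibitem{Deligne} P.~Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, \emph{Invent. Math.} 17 (1972).

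\bibitem{EM} E.~A.~Elrifai and H.~R.~Morton, Algorithms for positive braids, \emph{Quart. J. Math. Oxford} 45 (1994).

\bibitem{Epstein} D.~B.~A.~Epstein, J.~W.~Cannon, D.~F.~Holt, S.~V.~F.~Levy, M.~S.~Paterson and W.~P.~Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.

\bibitem{GT14} V.~Gebhardt and S.~Tawn, Normal forms of random braids, \emph{J. Algebra} 408 (2014).

\bibitem{GT16} V.~Gebhardt and S.~Tawn, On the penetration distance in Garside monoids, \emph{J. Algebra} 451 (2016).

\bibitem{Gouezel} S.~Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022).

\bibitem{Levin} L.~A.~Levin, Average case complete problems, \emph{SIAM J. Comput.} 15 (1986).

\bibitem{MM} J.~Mairesse and F.~Math\'eus, Growth series for Artin groups of dihedral type, \emph{Internat. J. Algebra Comput.} 16 (2006).

\bibitem{MS} P.~Mathieu and A.~Sisto, Deviation inequalities for random walks, \emph{Duke Math. J.} 169 (2020).

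\bibitem{PR} M.~S.~Paterson and A.~A.~Razborov, The set of minimal braids is co-NP-complete, \emph{J. Algorithms} 12 (1991).

\bibitem{Sabalka} L.~Sabalka, Geodesics in the braid group on three strands, in \emph{Group theory, statistics, and cryptography}, Contemp. Math. 360 (2004).

\bibitem{Sisto} A.~Sisto, Tracking rates of random walks, \emph{Israel J. Math.} 220 (2017).

\bibitem{ST} D.~A.~Spielman and S.-H.~Teng, Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time, \emph{J. ACM} 51 (2004).

\end{thebibliography}

\end{document}
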